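# A Test of the Thermal Casimir Effect That Needs No Model of the Electrostatic Background

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

*Abstract: Searches for the thermal Casimir force must remove an electrostatic force caused by patch potentials. We prove that a force curve from one pair of conductors cannot separate the two, because the Lifshitz law is itself an exact patch law. We then show that a double difference among two probes and two plates cancels arbitrary patches, and that every linear combination which does so is built from such differences. The remaining signal has a large, explicitly bounded temperature effect at 3–9 μm. The work is theoretical and reports no new measurement.*

### 1.1 Casimir force at finite temperature

We use SI units and count attraction as positive. Let a lens of radius $R$ face a plate across a gap $d\ll R$. Lifshitz theory [1] and the Derjaguin approximation [2] give

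$$
C(d)=-Rk_BT\sum_{n\ge0}{}'\sum_{p={\rm TE,TM}}\int_{\kappa_n}^\infty K\,dK\,\ln\!\left(1-\rho_p\,e^{-2Kd}\right),\qquad \kappa_n=\frac{2\pi nk_BT}{\hbar c}. \tag{1}
$$

The prime halves the static term $n=0$. The factor $\rho_p(\kappa_n,K)\in[0,1]$ is the product of the two reflection amplitudes. At zero temperature, $k_BT\sum'$ becomes $(\hbar c/2\pi)\int d\kappa$.

For a non-magnetic half-space with $\varepsilon=\varepsilon(ic\kappa)\ge1$, the amplitudes have magnitudes

$$
r_{\rm TM}=\frac{\varepsilon-t}{\varepsilon+t},\qquad r_{\rm TE}=\frac{t-1}{t+1},\qquad t=\sqrt{1+(\varepsilon-1)\kappa^2/K^2}. \tag{2}
$$

Two abbreviations will be used throughout:

$$
F_*(d)=\frac{Rk_BT}{4d^2},\qquad x=2\kappa_1d=\frac{4\pi k_BTd}{\hbar c}.
$$

Every conductor has $r_{\rm TM}=1$ at $\kappa=0$, which contributes $\tfrac12\zeta(3)F_*$ to the force. The static TE term vanishes in the Drude description [3]. For a plasma or an ideal metal it roughly doubles the force at large $x$.

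### 1.2 Historical review of the experimental status

Rajalakshmi [4] used a torsion balance and a lens with $R=38$ cm to study gaps of 2–9 μm. After a fitted electrostatic term was subtracted and an offset adjusted, the data followed the ideal-metal thermal law at the 20% level.

Sushkov et al. [5] covered 0.7–7 μm. They fitted a background proportional to $V_{\rm rms}^2/d$, obtained $V_{\rm rms}=5.4$ mV, and found agreement with the Drude value. Behunin et al. [6], building on Speake and Trenkel [7], showed through fits that such comparisons depend strongly on the assumed patch spectrum. Naji et al. [8] found that frozen charges can mask the Casimir force between insulators.

Bimonte [9] proposed taking the difference between two sectors of a plate hidden under a common conducting layer. This removes the mean patch force if the layer has the same patch structure on both sectors, a condition he identified as probably the main experimental difficulty. A scheme of this kind was realized in [10].

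Bimonte et al. [11] reached 8 μm and estimated the patch force from separate Kelvin-probe measurements. Their data favour the plasma value, in conflict with [5].

### 1.3 Aim of this work

Each of these approaches needs information about the patches: a functional form, a separate characterization, or equality between two regions. We ask what can be established without any of these, and find the following.

- With one probe or one plate, mean forces give no lower limit on the Casimir force (Result 1).
- With two of each, the patches cancel (Result 2), and we classify all linear combinations that achieve this (Result 3).
- The surviving signal separates the Drude, plasma and zero-temperature predictions (Result 4).
- With insulators, the static TM force can also be isolated in principle (Result 5).

## 2 Strategy of the Measurement

*Abstract: We list the forces on the probe, show why one pair of surfaces is insufficient, and construct the four-surface combination. Derivations are given in Appendices A–C.*

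### 2.1 Forces acting on the probe

We assume linear media, so that the Casimir and electrostatic forces add. We also assume that each patch pattern is frozen, meaning that it changes neither with the gap nor with the opposing body.

Let bodies $X$ and $Y$ carry independent, statistically homogeneous patterns. The spectrum $d\nu_X(k)\ge0$ is the mean square surface potential of the isolated body $X$ in the wavenumber interval $dk$. Let $r_X$ be its static TM amplitude. The mean electrostatic force is (Appendix A)

$$
P_{XY}(d)=2\pi\epsilon_0R\int\frac{k\,[\,r_Y\,d\nu_X(k)+r_X\,d\nu_Y(k)\,]}{e^{2kd}-r_Xr_Y}. \tag{3}
$$

For conductors $r_X=r_Y=1$, and this is the formula of [6, 7]. The measured force is $F=C+P$.

Results 1, 3, 4 and 5 use Eqs. (1) and (3). They are therefore exact for the free energy of parallel plates, and apply to a lens within the Derjaguin approximation. Corrections to that approximation are discussed in [12]; in [4], $d/R\sim10^{-5}$. Result 2 holds in the exact geometry.

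### 2.2 One pair of surfaces

Set $g_{np}(K)=\rho_p(\kappa_n,K)$ for $K\ge\kappa_n$, and zero otherwise. With $\mu$ the Möbius function, define

$$
u_n(k)=\sum_p\sum_{j,m\ge1}\frac{\mu(j)}{j^2m^3}\left[g_{np}\!\left(\frac{k}{jm}\right)\right]^m. \tag{4}
$$

**Result 1.** *Take any two homogeneous non-magnetic conductors, any temperature, and any static TE amplitudes in $[0,1]$. Then*

$$
\left(1-\frac{9}{\pi^2}\right)g_{n,\rm TM}(k)\le u_n(k)\le2.6\,g_{n,\rm TM}(k). \tag{5}
$$

*In particular,*

$$
d\nu_*=\frac{k_BT}{2\pi\epsilon_0}\sum_n{}'u_n(k)\,dk
$$

*is a non-negative spectrum. Its patch force equals $C(d)$ at every $d>0$.*

By Eq. (5), $d\nu_*/dk$ grows at most linearly. Cutting it off at $k_*$ leaves a finite rms voltage, and changes the force by an amount exponentially small in $k_*d$.

The required voltages are modest. The thermal law $\zeta(3)F_*$ tested in [4] corresponds to the flat spectrum

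$$
\frac{d\nu_*}{dk}=\frac{k_BT}{2\pi\epsilon_0}\frac{\zeta(3)}{\zeta(2)}=54.4\ {\rm mV^2\,\mu m}\qquad(T=300\ {\rm K}).
$$

With $y=2k_*d$, the cutoff removes the fraction

$$
\frac1{\zeta(2)}\int_y^\infty\frac{s\,ds}{e^s-1}\le\frac{1+y}{\zeta(2)(e^y-1)}.
$$

For $k_*=0.5\ \mu{\rm m}^{-1}$, patches of combined rms voltage 5.2 mV therefore reproduce that law to within 6% at all $d\ge4$ μm. We do not claim that the surfaces in [4] or [5] had this spectrum. Their force curves alone cannot exclude a spectrum of this kind.

Two further consequences hold for any analysis of mean forces, linear or not.

1. Suppose that one probe is measured against several plates. Adding each pair's $\nu_*$ to the corresponding plate reproduces all the data with no Casimir force. The same holds for one plate and several probes, so at least two of each are necessary.
2. For any number of conductors, adding one flat spectrum to every probe reproduces the static TM term. That term can never be bounded from below.

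Upper limits on $C$ are unaffected, since $P\ge0$.

### 2.3 Two probes and two plates

Take two conducting probes of the same smooth shape and two conducting planes. Their surface potentials $f_1,f_2$ and $v_1,v_2$ may be arbitrary bounded functions.

Measure probe $i$ against plate $j$ at a common gap and lateral displacement $\mathbf s$. In each measurement, set the bias voltage to minimize the force. Call the result $F_{ij}(\mathbf s)$, and define the Casimir double difference

$$
D=C_{11}-C_{12}-C_{21}+C_{22}.
$$

**Result 2.** *In the exact geometry,*

$$
F_{11}-F_{12}-F_{21}+F_{22}=D+\int\Gamma(\mathbf x)\,(v_1-v_2)(\mathbf x+\mathbf s)\,d^2x, \tag{6}
$$

*where*

$$
\int\Gamma\,d^2x=0,\qquad|\Gamma(\mathbf x)|\le c_0\,\|f_1-f_2\|_\infty(1+|\mathbf x|)^{-3}.
$$

*Lengths are in units of the probe size, and $c_0$ depends only on the geometry. The last term of Eq. (6) has these properties:*

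- *(a) For all bounded patterns, its average over a square of side $L$ in $\mathbf s$ is $O(L^{-1}\ln L)$.*
- *(b) If $v_1-v_2$ is periodic, its average over one cell is zero.*
- *(c) If the plate patterns are random, independent of the probes, and have position-independent means, its expectation is zero at every $\mathbf s$.*

The four surfaces may thus have entirely different patches. The terms quadratic in one surface's potential, which survive all averaging in a single-pair experiment, cancel at every position. Any force common to the four pairs also cancels, including an instrumental offset and the gravity of identical substrates.

Now allow any finite number of conducting probes and plates. Consider a general linear combination

$$
\mathcal L=\sum_{ij}\int F_{ij}(d)\,dw_{ij}(d),
$$

where the $w_{ij}$ are finite signed measures on a compact range of positive gaps.

**Result 3.** *$\mathcal L$ is independent of all patch spectra if and only if $\sum_jw_{ij}=0$ for every $i$ and $\sum_iw_{ij}=0$ for every $j$. In that case*

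$$
\mathcal L=\sum_{i,j\ge2}\int(F_{11}-F_{1j}-F_{i1}+F_{ij})\,dw_{ij}.
$$

## 3 Analysis of the Signal

*Abstract: We obtain the temperature dependence of the double difference and bound it for gold and coated silica. We then recover the static TM force using insulators. Derivations are given in Appendices D and E.*

### 3.1 Dependence on temperature

Let probe $i$ and plate $i$ both be made of material $i$. Expanding the logarithm in Eq. (1) gives a sum of squares:

$$
D(d)=Rk_BT\sum_n{}'\sum_p\sum_{m\ge1}\frac1m\int_{\kappa_n}^\infty K\,dK\,\left(r_{1p}^m-r_{2p}^m\right)^2e^{-2mKd}. \tag{7}
$$

For any two Ohmic conductors, the $n=0$ term vanishes. Then $D$ is a positive superposition of exponentials $e^{-sd}$ with $s\ge2\kappa_1$.

The rate $-D'/D$ is the mean of $s$ under this weight, and its derivative is minus the variance. Hence the rate never increases with $d$, and

$$
-\frac{D'(d)}{D(d)}\ge\frac{4\pi k_BT}{\hbar c}. \tag{8}
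$$

Equality is approached as $d\to\infty$ if the materials reflect differently at normal incidence at the frequency $c\kappa_1$. The limiting rate contains the temperature and no material parameter.

### 3.2 Gold and coated silica

Material 1 is any metal with

$$
\varepsilon(ic\kappa)\ge1+\frac{\kappa_p^2}{\kappa(\kappa+\kappa_\gamma)},\qquad\kappa_p=34\ \mu{\rm m}^{-1},\quad\kappa_\gamma=0.31\ \mu{\rm m}^{-1}.
$$

This covers the whole range of Drude parameters considered for gold in [5].

Material 2 is a substrate with $1\le\varepsilon\le4$, such as fused silica, under a thin Ohmic film. The sheet conductance $\sigma$ of the film satisfies $0<\eta\equiv\sigma/\epsilon_0c\le0.004$, which allows 100 kΩ per square. Such a film screens static fields but is nearly transparent at $c\kappa_1$.

We compare three hypotheses:

- **Drude:** $T=300$ K, and neither material reflects static TE fields.
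- **Plasma:** $T=300$ K, and the metal alone reflects them, with plasma wavenumber at least $\kappa_p$.
- **No thermal effect:** the zero-temperature form of Eq. (1) applies.

**Result 4.** *Evaluate $F_*$ and $x$ at 300 K. For all these materials and all $d\ge3$ μm,*

$$
\begin{aligned}
\text{Drude:}&\quad 0.69\,(1+x)e^{-x}\le D/F_*\le2.06\,(1+x)e^{-x},\\
\text{No thermal effect:}&\quad 1.25/x\le D/F_*\le4.33/x,\\
\text{Plasma:}&\quad 0.577\le D/F_*\le0.602+2.06\,(1+x)e^{-x}.
\end{aligned} \tag{9}
$$

*The Drude interval is disjoint from the other two. All three are disjoint for $d\ge4.6$ μm.*

The table gives these bounds for $R=38$ cm, rounded outwards.

| $d$ (μm) | Drude (pN) | No thermal effect (pN) | Plasma (pN) |
|---|---|---|---|
| 3 | 1.2–3.9 | 11–39 | 25–31 |
| 4 | 0.17–0.54 | 4.6–16.2 | 14.1–15.4 |
| 6 | 0.004–0.013 | 1.3–4.8 | 6.3–6.6 |
| 9 | below 0.0001 | 0.40–1.42 | 2.80–2.93 |

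If the plasma value is correct, $D$ retains nearly half of the $d^{-2}$ force sought in [4]. If the Drude value is correct, temperature suppresses $D$ by a factor exceeding 100 at 6 μm. In either case the thermal effect is identified without a patch model.

### 3.3 Recovering the static TM force

Section 2.2 showed that conductors cannot reveal the static TM term. Insulators can.

Let material 1 be a conductor. Let material 2 be an insulator with frozen charges and static amplitude $r=(\varepsilon-1)/(\varepsilon+1)\in(0,1)$. Define operations on a force curve by

$$
(A_\rho F)(d)=\sum_{l\ge1}\rho^lF(ld),\qquad(SF)(d)=F(d)-2F(2d).
$$

**Result 5.** *The combination*

$$
J=A_rA_{r^2}S\,F_{11}+A_{-1}A_{r^2}(F_{12}+F_{21})-A_{-1}A_rF_{22} \tag{10}
$$

*contains no electrostatic contribution, for any four spectra on $k>0$ that give finite forces. The static TM force contributes*

$$
J_0=\tfrac14\zeta(2)\,{\rm Li}_2(r)\,{\rm Li}_2(r^2)\left[H(1)-2H(r)+H(r^2)\right]F_*,\qquad H=\frac{{\rm Li}_3}{{\rm Li}_2}. \tag{11}
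$$

*This is nonzero for $0<r\le0.6$, that is, for $1<\varepsilon\le4$.*

At $r=0.6$, normalizing the weight of $F_{11}(d)$ to one gives $J_0/r^3=-0.069F_*$. This is 11% of the static TM force between conductors. Since Eq. (10) uses all multiples of the gap, we regard it as a proof of principle.

## 4 Comparison of Results and Future Directions

*Abstract: We relate the results to earlier work and state what an experiment would still have to control.*

### 4.1 Comparison of results

Several ingredients are known. The additivity of mean patch forces is contained in [7]. Gold was compared with a transparent conductor by de Man et al. [13]. The idea of cancelling the static TM term in a difference, so as to separate the Drude and plasma predictions, is Bimonte's [9]. Double differences are standard in the statistical design of experiments, and Möbius inversion was applied to physical inverse problems by Chen [14].

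To our knowledge, Results 1–5 are new. Result 1 turns the ambiguity seen in particular fits [6] into an identity for all homogeneous non-magnetic conductors. Result 2 removes the fitted background of [4, 5], the separate patch estimate of [11], and the equal-patch condition of [9, 10]. Results 1 and 3 show that its four surfaces are the minimum, and that no other linear method exists among conductors.

### 4.2 Future directions

The method requires reproducible gaps and patches that stay fixed during the four measurements. It is slower than the modulation used in [10], and exchanging surfaces may expose it to drift.

As an estimate, take $d=6$ μm, $R=38$ cm and the 5.4 mV background of [5]. Each pair then feels a patch force of 51 pN and a total force gradient of at most about 13 pN/μm. Gap errors of 10 nm in all four measurements shift the double difference by at most about 0.5 pN. This is less than half the spacing between the intervals in the table.

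The remaining term in Eq. (6) must be averaged over plate positions, and its scatter can be monitored during the scan. Unequal lens radii can be handled within the Derjaguin approximation by using $F/R$.

We have not decided between the Drude and plasma descriptions, and we claim no new limit on Yukawa forces. Both require data.

## Appendix A. Electrostatic force between disordered bodies

Consider one lateral Fourier mode of the frozen sources in $X$, with surface amplitude $a$. Write the potential in the gap as $\alpha e^{-kz}+\beta e^{-k(d-z)}$. Reflection at the two faces gives

$$
\alpha=a-r_X\beta e^{-kd},\qquad\beta=-r_Y\alpha e^{-kd}.
$$

With $q=e^{-2kd}$ and $\rho=r_Xr_Y$, we find $\alpha=a/(1-\rho q)$. The attractive pressure is

$$
\frac{\epsilon_0}{2}\langle E_z^2-E_\parallel^2\rangle=-2\epsilon_0k^2e^{-kd}\,{\rm Re}(\alpha\bar\beta)=\frac{2\epsilon_0k^2r_Y\,q\,|a|^2}{(1-\rho q)^2}.
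$$

Its integral over gaps from $d$ to infinity is $\epsilon_0kr_Y|a|^2/(e^{2kd}-\rho)$.

On averaging, homogeneity removes products of different modes, and independence removes products of sources in different bodies. Adding the sources in $Y$ and multiplying by $2\pi R$ gives Eq. (3).

## Appendix B. The Lifshitz force as a patch force

We fix one frequency and omit the index $n$.

**The identity.** All the following series converge absolutely, because $0\le g_p\le1$. Since $\sum_{j|N}\mu(j)$ equals 1 for $N=1$ and 0 otherwise, Eq. (4) gives

$$
\sum_{l\ge1}l^{-2}u(s/l)=\sum_p\sum_{m\ge1}m^{-3}g_p(s/m)^m.
$$

Multiply by $se^{-2sd}$ and integrate over $s>0$. Substituting $s=lk$ on the left and $s=mK$ on the right yields

$$
\int_0^\infty\frac{k\,u(k)\,dk}{e^{2kd}-1}=-\sum_p\int_\kappa^\infty K\,dK\,\ln\!\left(1-\rho_pe^{-2Kd}\right).
$$

Summing over frequencies, or integrating at $T=0$, turns Eq. (3) with spectrum $\nu_*$ into Eq. (1).

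**Positivity.** In Eq. (2), $t$ is non-increasing in $K$ and lies in $[1,\sqrt\varepsilon]$. Thus $r_{\rm TM}$ is non-decreasing in $K$, and $r_{\rm TE}\le r_{\rm TM}$. Both facts also hold at $\kappa=0$, where $r_{\rm TM}=1$.

Fix $k$ and put $a=g_{\rm TM}(k)$. Every value of $g_p$ in Eq. (4) then lies in $[0,a]$.

From $\sum\mu(j)j^{-2}=6/\pi^2$ and $\sum|\mu(j)|j^{-2}=15/\pi^2$ we obtain

$$
b\equiv\sum_{\mu(j)=-1}j^{-2}=\frac9{2\pi^2},\qquad\sum_{\mu(j)=1}j^{-2}=\frac{21}{2\pi^2}.
$$

The two terms with $(j,m)=(1,1)$ contribute at least $a$ in total. For each polarization, we bound the other terms in three groups.

1. The terms $(2,1)$ and $(1,2)$ share the value $y=g_p(k/2)$. Their sum is $-y/4+y^2/8$, which decreases on $[0,1]$. It is therefore at least $-a/4+a^2/8$.
2. The other negative terms with $m=1$ sum to at least $-(b-\tfrac14)a$.
3. The negative terms with $m\ge2$ sum to at least $-b(\zeta(3)-1)a^2\ge-0.093\,a^2$.

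All remaining terms are non-negative. Since $1/8>0.093$, the three groups together give at least $-ba$. Counting both polarizations,

$$
u(k)\ge(1-2b)a=(1-9/\pi^2)a.
$$

Keeping only the positive terms gives $u(k)\le21\zeta(3)a/\pi^2\le2.6a$. This proves Eq. (5).

For the static TM term alone, $g=1$ and Eq. (4) reduces to the constant $\zeta(3)/\zeta(2)$. This gives the flat spectra used in Section 2.2. ∎

## Appendix C. Cancellation for four conductors

**Proof of Result 2.** Let $w=(f,v)$ denote boundary potentials on the probe and plate, and let $\Phi[w]$ be their bounded harmonic extension. Enclose the probe by a fixed surface $\Sigma$ lying in the vacuum.

The flux of Maxwell stress through $\Sigma$ gives the attraction $Q(w,w)$. Here $Q$ is a symmetric bilinear form that depends only on the geometry.

A constant potential has no field, so $Q$ annihilates $(1,1)$. For $e=(1,0)$, the force equals the stress on the grounded plane. Hence $Q(e,e)=\frac{\epsilon_0}2\int E_z^2\,d^2x>0$.

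Minimizing $Q(w+Ue,w+Ue)$ over the bias $U$ gives $\tilde Q(w,w)$, where

$$
\tilde Q(w,w')=Q(w,w')-\frac{Q(w,e)\,Q(e,w')}{Q(e,e)}.
$$

This form annihilates $(1,0)$ and $(1,1)$, and therefore also $(0,1)$.

In the double difference, every term of $\tilde Q((f_i,v_j),(f_i,v_j))$ that depends on only one index cancels. What remains is

$$
2\tilde Q\big((f_1-f_2,\,0),\ (0,\,(v_1-v_2)(\cdot+\mathbf s))\big). \tag{12}
$$

Write $\Phi[(0,v)](\mathbf y)=\int\Pi(\mathbf y,\mathbf x)v(\mathbf x)\,d^2x$. By the maximum principle, the Poisson kernel $\Pi$ is bounded by that of the empty half-space:

$$
0\le\Pi(\mathbf y,\mathbf x)\le\frac{y_3}{2\pi|\mathbf y-\mathbf x|^3}.
$$

Let $\delta$ be the distance from $\Sigma$ to the conductors. The interior gradient estimate for positive harmonic functions gives $|\nabla_{\mathbf y}\Pi|\le3\Pi/\delta$ on $\Sigma$. Likewise, $|\nabla\Phi[(f,0)]|\le3\|f\|_\infty/\delta$ there.

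Inserting these bounds in Eq. (12) gives Eq. (6) and the decay of $\Gamma$. Because $\tilde Q$ annihilates $(0,1)$, we have $\int\Gamma=0$. Properties (b) and (c) follow at once.

For (a), let $W$ be the normalized indicator of the square. Then

$$
\|W(\cdot-\mathbf x)-W\|_1\le2\min(1,\sqrt2\,|\mathbf x|/L).
$$

Using $\int\Gamma=0$, the averaged remainder is at most

$$
\|v_1-v_2\|_\infty\|\Gamma*W\|_1\le2\|v_1-v_2\|_\infty\int|\Gamma(\mathbf x)|\min(1,\sqrt2\,|\mathbf x|/L)\,d^2x=O(L^{-1}\ln L).\quad∎
$$

**Proof of Result 3.** Sufficiency follows because Eq. (3) for conductors is a probe term plus a plate term.

For necessity, put $w=\sum_jw_{ij}$ and $\hat w(k)=\int e^{-2kd}dw(d)$. Concentrating the spectrum of probe $i$ at wavenumber $k$ shows that $\sum_{l\ge1}\hat w(lk)=0$ for every $k>0$.

The function $\hat w$ decays exponentially, so Möbius inversion gives $\hat w=0$. Uniqueness of Laplace transforms then gives $w=0$. The same argument applies to each plate. Eliminating $w_{1j}$ and $w_{i1}$ gives the stated form of $\mathcal L$. ∎

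## Appendix D. Bounds on the double difference

At 300 K, $\kappa_1=0.8232\ \mu{\rm m}^{-1}$. Thus $d\ge3$ μm implies $x>4.938$.

**Upper bounds.** Each square in Eq. (7) is at most one. The terms with $n\ge1$ therefore contribute at most

$$
2F_*\sum_{n,m\ge1}\frac{(1+nmx)e^{-nmx}}{m^3}\le2F_*(1+x)\sum_{N\ge1}N^2e^{-Nx}\le2.06\,F_*(1+x)e^{-x}.
$$

Here we used that $N=nm$ has at most $N$ factorizations, and that $1+Nx\le N(1+x)$.

The static TE term is at most $\tfrac12\zeta(3)F_*\le0.602F_*$. At zero temperature, the same replacement gives $4\zeta(4)F_*/x\le4.33F_*/x$.

**Contrast between the materials.** For the metal, Eq. (2) gives

$$
r_{1p}\ge1-\frac2t\ge1-\frac{2K}{\kappa_p}\sqrt{1+\kappa_\gamma/\kappa}.
$$

For the bare substrate,

$$
r_{\rm TE}+r_{\rm TM}=\frac{2t(\varepsilon-1)}{(t+1)(t+\varepsilon)}\le2\,\frac{\sqrt\varepsilon-1}{\sqrt\varepsilon+1}\le\frac23.
$$

With the film, each amplitude is $(Y-1)/(Y+1)$, where $Y_{\rm TE}=t+\eta\kappa/K$ and $Y_{\rm TM}=\varepsilon/t+\eta K/\kappa$. This function has slope at most $1/2$ for $Y\ge1$. The film therefore raises the sum of the amplitudes by at most $\eta K/\kappa$.

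It follows that

$$
\Delta\equiv\tfrac12\sum_p(r_{1p}-r_{2p})\ge\tfrac23-\theta,\qquad\theta=\frac{2K}{\kappa_p}\sqrt{1+\kappa_\gamma/\kappa}+\frac{0.002K}{\kappa}.
$$

Since $\Delta^2\ge\tfrac43\Delta-\tfrac49$ for every real $\Delta$,

$$
\sum_p(r_{1p}-r_{2p})^2\ge2\Delta^2\ge2\left(\tfrac49-\tfrac43\theta\right). \tag{13}
$$

**Drude lower bound.** Keep only $n=m=1$ in Eq. (7). Then $\theta\le(0.0715\ \mu{\rm m})K$. Under the weight $Ke^{-2Kd}$ on $K\ge\kappa_1$, the mean of $K$ is

$$
\kappa_1\left[1+\frac{x+2}{x(1+x)}\right]\le1.02\ \mu{\rm m}^{-1}.
$$

The mean of the right side of Eq. (13) therefore exceeds $0.69$. The total weight is $(1+x)e^{-x}/4d^2$, which gives the stated bound.

**Zero-temperature lower bound.** Keep $m=1$ and restrict to $K/20\le\kappa\le K$. Using $\sqrt{1+\kappa_\gamma/\kappa}\le1+\sqrt{\kappa_\gamma/\kappa}$, we obtain

$$
\int_0^K\Delta^2\,d\kappa\ge K\left\{\frac{19}{45}-\frac43\left[\frac2{\kappa_p}\left(K+2\sqrt{K\kappa_\gamma}\right)+0.006\right]\right\}.
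$$

Under the weight $K^2e^{-2Kd}$, the mean of $K$ is $3/(2d)\le0.5\ \mu{\rm m}^{-1}$. By concavity of the square root, the mean of the expression in braces exceeds $0.313$. Hence

$$
D\ge0.313\,\frac{\hbar cR}{4\pi d^3}\ge1.25\,\frac{F_*}{x}.
$$

**Plasma lower bound.** Keep only the static TE term. There $r_2=0$ and $r_1\ge1-2K/\kappa_p$. Bernoulli's inequality gives $r_1^{2m}\ge1-4mK/\kappa_p$, so

$$
D\ge\frac{\zeta(3)}2F_*\left(1-\frac4{\kappa_pd}\right)\ge0.577F_*.
$$

**Separation of the intervals.** For $x>4.938$, we have $2.06\,x(1+x)e^{-x}<1.25$, which places the Drude interval below both others. For $d\ge4.6$ μm, we also have $4.33/x<0.577$. ∎

## Appendix E. Cancellation with insulators

Define

$$
\psi_X(d)=\frac{2\pi\epsilon_0R}{r_X}\int k\,e^{-2kd}\,d\nu_X(k).
$$

Expanding the denominator of Eq. (3) gives $P_{XY}=A_\rho(\psi_X+\psi_Y)$ with $\rho=r_Xr_Y$. The four pairs have $\rho=1,\ r,\ r,\ r^2$.

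Each $\psi_X$ decreases to zero. The alternating series $A_{-1}\psi_X$ therefore converges, with partial sums bounded by its first term. Dominated convergence then shows that $A_{-1}$, $A_r$ and $A_{r^2}$ commute on these functions. For the pair of conductors, separating even and odd terms gives $SA_1=-A_{-1}$.

With primes denoting the plates, the electrostatic part of Eq. (10) is

$$
A_{-1}A_rA_{r^2}\left[-(\psi_1+\psi_1')+(\psi_1+\psi_2')+(\psi_2+\psi_1')-(\psi_2+\psi_2')\right]=0.
$$

The static TM force of each pair is $\tfrac12{\rm Li}_3(\rho)F_*$. Since $F_*\propto d^{-2}$,

$$
A_\rho F_*={\rm Li}_2(\rho)F_*,\qquad A_{-1}F_*=-\tfrac12\zeta(2)F_*,\qquad SF_*=\tfrac12F_*.
$$

Substituting these in Eq. (10) gives Eq. (11).

Finally, $H(\rho)$ is the mean of $1/l$ under the weights $\rho^l/l^2$. It is thus less than one and decreases with $\rho$. Summing the series gives

$$
H(1)=0.7308,\qquad H(0.6)=0.9016,\qquad H(0.36)=0.9481.
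$$

For $r\le0.6$, the bracket in Eq. (11) is therefore below $0.731-1.803+1<0$. ∎
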